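\documentclass[amsmath,amssymb,aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsthm,physics,booktabs}
\newtheorem{result}{Result}
\newcommand{\ncl}{\mathcal{N}}
\newcommand{\nR}{\mathcal{N}^{\mathfrak{R}}}
\newcommand{\nI}{\mathcal{N}^{\mathfrak{I}}}
\newcommand{\sn}[1]{\mathcal{#1}}
\newcommand{\bbi}{\mathbb{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{From monogamy of quasiprobabilities to testing Quantum Darwinism at any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum Darwinism traces classical objectivity to the records that a system leaves in its environment. Doucet and Deffner recently proposed to detect its failure through the non-classicality $\ncl$ of Kirkwood-Dirac quasiprobabilities, using numerics for two environment qubits and a circuit whose cost grows exponentially. We analyze this test for any number $N$ of environment qubits. For arbitrary dynamics and separable initial states we prove a sharp monogamy inequality, which gives $\sum_k\ncl_k^2\le1$ when one binary measurement is paired with many fragments. We then solve their model. Almost every setting detects the transverse field that breaks Darwinism, but the signal is of order $1/N$ at fixed time and of order $1/\sqrt N$ at times proportional to $N$. At fixed time, a large unobserved part of the environment restores both classical statistics and objectivity, however strong the field. Finally, we give a test whose shot count is independent of $N$, which attains the maximal value $\ncl=1$, and which cannot be triggered by Pauli noise, relaxation, or local readout errors.
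\end{abstract}
\maketitle

Almost everything we know about a physical system reaches us through its environment. Quantum Darwinism builds on this fact to explain classical objectivity: observers agree because many fragments of the environment hold copies of the same pointer information \cite{Ollivier04,Zurek09,Horodecki15}. Doucet and Deffner classified the two-body Hamiltonians that support this process \cite{Doucet24}. They also showed that Darwinistic Hamiltonians are those for which measurements on disjoint fragments always have classical Kirkwood-Dirac (KD) distributions \cite{Doucet25}.

In Ref.~\cite{Doucet26} the same authors turned this equivalence into a test. They considered a central qubit whose pointer basis is spoiled by a transverse field. For two environment qubits, they found numerically that random measurement settings essentially always reveal the field. They then measured the quasiprobabilities on two quantum computers with a cycle test \cite{Wagner24}. The signal of that circuit is attenuated by $4^{-N}$ for $N$ environment qubits, and noise produced apparent non-classicality where the exact value is zero. Larger environments were left open.

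Large environments are the ones for which Quantum Darwinism was conceived, and there are indications that they behave differently. Some features of objectivity hold for any dynamics once there are enough observers \cite{Brandao15}. Chisholm, Palma, and Innocenti found numerically, with up to eight environment qubits, that objectivity can survive a transverse field, and suggested that the field may become negligible in the macroscopic limit \cite{Chisholm25}. Gu proved a stability bound for objective records, which applies when the time integral of the non-commuting term is small \cite{Gu26}.

In this work, we determine what the KD test can see at any size. We first prove that KD non-classicality is monogamous, whatever the dynamics. We then solve the model of Ref.~\cite{Doucet26}, prove the observed genericity for every $N$, and find how the signal decays with $N$. We also prove that objectivity returns at large $N$ without assuming that the field is weak. Finally, we use the solution to construct a test with an $N$-independent shot count and a guarantee against false positives. All results are analytic, and we report no simulations or experiments.

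\section{Background}
\label{sec:Background}

Two observers hold disjoint fragments of the environment. As in Ref.~\cite{Doucet26}, Bob's projective measurement $\{B_\nu\}$ refers to time $0$ and Alice's measurement $\{A_\mu\}$ to time $t\ge0$. In the Heisenberg picture, their KD distribution \cite{Kirkwood33,Dirac45} in the initial state $\rho$ is
\begin{align}
q_{\mu\nu}=\tr\{B_\nu A_\mu(t)\rho\}\equiv\av{B_\nu A_\mu(t)} .
\end{align}
Its marginals are the probabilities $p_\mu=\av{A_\mu(t)}$ and $r_\nu=\av{B_\nu}$, but its entries can be negative or non-real.

We quantify this with the measure of Ref.~\cite{ArvidssonShukur21}, denoted $\ncl_{\rm AS}$ in Ref.~\cite{Doucet26}. It is $\ncl=\nR+\nI$, where
\begin{align}
\nR=\sum_{\mu\nu}|\Re q_{\mu\nu}|-1,\qquad \nI=\sum_{\mu\nu}|\Im q_{\mu\nu}| .
\end{align}
For observables $A$ and $B$ with outcomes $\mu,\nu=\pm1$,
\begin{align}
q_{\mu\nu}=\tfrac14\left[1+\mu\av{A(t)}+\nu\av{B}+\mu\nu\av{BA(t)}\right],\qquad \nI=|\Im\av{BA(t)}| .
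\label{eqn:Binary}
\end{align}

\section{Monogamy}
\label{sec:Monogamy}

Scrambling spreads Alice's operators over the whole environment, so one might expect her to share non-classical statistics with every other observer. The total amount she can share is in fact bounded. Consider $n$ observers in Bob's role, on disjoint fragments of any dimension, and let $\ncl_k$ refer to Alice and the $k$th of them.

\begin{result}
\label{res:Monogamy}
Let $\rho$ be a mixture of states in which the $n$ fragments are pairwise uncorrelated, for instance any fully separable state. If Alice's measurement has $m$ outcomes, then for any evolution, unitary or not,
\begin{align}
\sum_{k=1}^n\left[2\nR_k+(\nI_k)^2\right]\le m-1 .
\label{eqn:Monogamy}
\end{align}
For $m=2$ this implies $\sum_k\ncl_k^2\le1$.
\end{result}

The left side of Eq.~\eqref{eqn:Monogamy} is convex in $\rho$, so it suffices to treat pairwise uncorrelated fragments. We use the semi-inner product $(O,O')=\av{O^\dagger O'}$, and we need only that the $A_\mu(t)$ are positive and sum to $\bbi$. Outcomes of zero probability have $q_{\mu\nu}=0$ by the Cauchy-Schwarz inequality and can be dropped. Define
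\begin{align}
c^k_{\mu\nu}=q^k_{\mu\nu}-p_\mu r^k_\nu=\big(B^k_\nu,\,A_\mu(t)-p_\mu\big),\qquad
\gamma_k=\sum_{\mu\nu}\frac{|c^k_{\mu\nu}|^2}{p_\mu r^k_\nu}.
\end{align}
For fixed $k$, the operators $B^k_\nu/\sqrt{r^k_\nu}$ are orthonormal. Their span is the orthogonal sum of $\mathbb{C}\bbi$ and $V_k=\mathrm{span}_\nu\{B^k_\nu-r^k_\nu\}$. Since $A_\mu(t)-p_\mu$ is orthogonal to $\bbi$, its projection onto $V_k$ has squared norm $\sum_\nu|c^k_{\mu\nu}|^2/r^k_\nu$. The spaces $V_k$ are mutually orthogonal because the fragments are uncorrelated. Bessel's inequality therefore gives
\begin{align}
\sum_{k,\nu}\frac{|c^k_{\mu\nu}|^2}{r^k_\nu}\le\av{A_\mu(t)^2}-p_\mu^2\le p_\mu(1-p_\mu),
\qquad\text{and hence}\qquad
\sum_k\gamma_k\le m-1 .
\label{eqn:Gamma}
\end{align}

It remains to compare $\gamma_k$ with the two parts of $\ncl_k$. Suppressing indices, $\nR=2\sum\max(0,-pr-\Re c)$. Expanding $(\Re c+2pr)^2\ge0$ shows that $2\nR\le\sum(\Re c)^2/(pr)$. The Cauchy-Schwarz inequality and $\sum pr=1$ give $(\nI)^2\le\sum(\Im c)^2/(pr)$. Adding the two bounds proves Eq.~\eqref{eqn:Monogamy}.

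For $m=2$, each term of Eq.~\eqref{eqn:Monogamy} is at most $1$, so that $\nR+2\nI\le\frac12[1-(\nI)^2]+2\nI\le2$. Thus $\ncl^2=\nR(\nR+2\nI)+(\nI)^2\le2\nR+(\nI)^2$, which proves the last claim.

Appendix~\ref{app:Sharp} shows that Eq.~\eqref{eqn:Monogamy} can be saturated whenever $m$ is a power of two, and that the factor $2$ cannot be increased. For binary measurements, the bound on the imaginary parts alone is a form of the standard quantum limit of metrology \cite{Pezze09}. Equation~\eqref{eqn:Monogamy} shows that negativity draws on the same budget, and does so linearly. It differs from the bounds of Refs.~\cite{ArvidssonShukur21,Yang26}, which concern bases of a single system and grow with its dimension.

As a consequence, suppose that the initial state is separable, Alice measures one qubit, and Bob picks one of the other $N-1$ environment qubits at random. Then, for every Hamiltonian and every time,
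\begin{align}
\EE\,\ncl^2\le\frac1{N-1},\qquad \EE\,\nR\le\frac1{2(N-1)} .
\label{eqn:Average}
\end{align}
Nearly classical statistics for such typical pairs are therefore no evidence that a large model is Darwinistic.

\section{Model}
\label{sec:Model}

\subsection{Hamiltonian}

The model of Ref.~\cite{Doucet26} couples a system qubit $\sn S$ to $N\ge2$ environment qubits $\sn E_i$,
\begin{align}
H=\frac\Delta2X^{\sn S}+\frac\Omega2Z^{\sn S}+X^{\sn S}\sum_{i=1}^NJ_iX^{\sn E_i}.
\label{eqn:Hamiltonian}
\end{align}
It is Darwinistic for $\Omega=0$, with pointer projectors $\Pi_\pm=(\bbi\pm X^{\sn S})/2$. We set $\omega=\Omega/2$ and drop the label $\sn S$. All $X^{\sn E_i}$ are conserved. As is familiar from spin-bath decoherence \cite{Cucchietti05}, the propagator thus splits into blocks
\begin{align}
U(h)=e^{-it(hX+\omega Z)},
\end{align}
where $h$ runs over the eigenvalues of $\Delta/2+\sum_iJ_iX^{\sn E_i}$.

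Unless stated otherwise, Alice measures $A=\mathbf a\cdot\boldsymbol\sigma$ on $\sn E_1$, Bob measures $B=\mathbf b\cdot\boldsymbol\sigma$ on $\sn E_2$, and $\rho=\rho_{\sn S}\otimes\bigotimes_i\rho_i$. We write $\mathbf n_i$ for the Bloch vector of $\rho_i$, $x_i$ for its $x$ component, and $n_i^\perp=|\hat{\mathbf x}\times\mathbf n_i|$. In a \emph{random setting}, $\mathbf a$, $\mathbf b$, and all initial Bloch vectors are independent and uniform on the unit sphere. This is the ensemble sampled in Ref.~\cite{Doucet26}.

\subsection{Exact solution}

The remaining qubits enter only through $\hat g=\Delta/2+\sum_{i\ge3}J_iX^{\sn E_i}$. Let $P(g)$ be its distribution in the initial state, and define
\begin{align}
W(h)&=U(h+J_1)^\dagger U(h-J_1),\nonumber\\
D(g)&=\tfrac12\left[W(g+J_2)-W(g-J_2)\right],\\
F&=\sum_gP(g)\tr\{\rho_{\sn S}D(g)\}.\nonumber
\end{align}

\begin{result}
\label{res:Exact}
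With $\ket\pm$ the eigenstates of $X^{\sn E_1}$,
\begin{align}
\Im\av{BA(t)}=2\,\mathbf b\cdot(\hat{\mathbf x}\times\mathbf n_2)\,\Re\big[(a_z+ia_y)\mel{-}{\rho_1}{+}F\big].
\label{eqn:Exact}
\end{align}
For a random setting,
\begin{align}
\nI=n_1^\perp n_2^\perp u_1u_2|F|,
\label{eqn:Law}
\end{align}
where $u_1,u_2$ are uniform on $[0,1]$ and independent of each other and of the state. If $\Omega J_1J_2\ne0$, then $\ncl>0$ with probability one at every time outside a discrete set. If the parameters of $H$ are algebraic numbers, that set contains no algebraic $t>0$.
\end{result}

To derive this, we expand $A$ in the basis $\ket\pm$ and obtain
\begin{align}
A(t)=a_xX^{\sn E_1}+\left[(a_z+ia_y)\dyad{+}{-}\,W(\hat g+J_2X^{\sn E_2})+\text{h.c.}\right].
\end{align}
The operator $W(\hat g+J_2X^{\sn E_2})$ equals $X^{\sn E_2}D(\hat g)$ plus a term acting trivially on $\sn E_2$. Equation~\eqref{eqn:Exact} now follows from $\Im\av{BA(t)}=\av{[B,A(t)]}/2i$ and $[B,X^{\sn E_2}]=2i(\mathbf b\times\hat{\mathbf x})\cdot\boldsymbol\sigma$. Its right side has the form $(\mathbf b\cdot\mathbf v)(\mathbf a\cdot\mathbf v')$, with $|\mathbf v|=n_2^\perp$ and $|\mathbf v'|=n_1^\perp|F|$. Any component of a uniform unit vector is uniform on $[-1,1]$, which gives Eq.~\eqref{eqn:Law}.

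Next, $F$ is a polynomial in the Bloch vectors, so it vanishes either identically or on a null set. Choosing $X$ eigenstates for the qubits $i\ge3$ shows that the first case requires $D(g)=0$ for every eigenvalue $g$. We have $W(h)=\sum_k(it)^kT^k(\bbi)/k!$ with $T(O)=[hX+\omega Z,O]+J_1\{X,O\}$, and
\begin{align}
T(\bbi)=2J_1X,\quad T^2(\bbi)=4J_1^2+4iJ_1\omega Y,\quad T^3(\bbi)=8J_1(J_1^2+\omega^2)X-8J_1\omega hZ .
\end{align}
Hence $D(g)=\frac{2i}3\Omega J_1J_2t^3Z+O(t^4)$. As a non-zero analytic function of $t$, it has only isolated zeros.

For algebraic parameters, each entry of $D(g)$ is a finite sum $\sum_kc_ke^{i\lambda_kt}$ with algebraic $c_k$ and distinct algebraic $\lambda_k$. By the Lindemann-Weierstrass theorem, exponentials of distinct algebraic numbers are linearly independent over the algebraic numbers. An entry that is not identically zero therefore cannot vanish at an algebraic $t>0$. This completes the proof.

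Result~\ref{res:Exact} covers every choice of $\Omega>0$ and $t>0$ tabulated in Ref.~\cite{Doucet26}. It does not follow from the genericity theorem of Ref.~\cite{Langrenez24}, which draws the measurement bases at random on the whole Hilbert space.

\subsection{Large environments}

A test also needs a signal of usable size. We write $\ncl\asymp f_N$ if for every $\epsilon>0$ there is a $C$ such that $1/C\le\ncl/f_N\le C$ with probability at least $1-\epsilon$ for all large $N$.

\begin{result}
\label{res:Scaling}
Let $J_i=J>0$ and $\Omega\ne0$, and take a random setting.
\begin{itemize}
\item[(i)] At any fixed time with $\sin2Jt\ne0$, we have $\ncl\asymp1/N$.
\item[(ii)] If $t/N$ tends to a positive constant, we have $\ncl\asymp1/\sqrt N$.
\end{itemize}
By Eq.~\eqref{eqn:Average}, no time chosen independently of the setting gives a larger order than (ii).
\end{result}

The proof, including the leading coefficients, is given in Appendix~\ref{app:Scaling}. Physically, the environment exerts a field $h$ of order $J\sqrt N$ along the pointer axis, and this field suppresses transitions between pointer states. The transverse field survives as an energy shift $\omega^2/2h$, whose dependence on a single environment qubit is resolved only after a time of order $N$. The mechanism is that of Zeno dynamics by strong coupling \cite{Facchi02}, although here every individual coupling stays fixed and there is no growing gap.

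\subsection{Objectivity}

The same mechanism controls arbitrary measurements on arbitrarily large fragments. Divide the environment into an observed part $\sn F$ and an unobserved remainder $\sn R$ of $M$ qubits. For any set $\sn G$ of environment qubits, define the decoherence factor
\begin{align}
\chi_{\sn G}(v)=\Big\langle\exp\Big(iv\sum_{i\in\sn G}J_iX^{\sn E_i}\Big)\Big\rangle .
\end{align}
A superscript $0$ will denote the Darwinistic model $\Omega=0$, for which $q^0$ is a probability distribution.

\begin{result}
\label{res:Objectivity}
Let $\rho=\rho_{\sn{SF}}\otimes\rho_{\sn R}$, with $\rho_{\sn{SF}}$ arbitrary, and set
\begin{align}
\eta=|\Omega|(1+|\Omega|t)\int_0^{2t}|\chi_{\sn R}(v)|\,dv .
\end{align}
For all projective measurements on two disjoint parts of $\sn F$, with any numbers of outcomes,
\begin{align}
\sum_{\mu\nu}|q_{\mu\nu}-q^0_{\mu\nu}|\le\eta,\qquad \ncl\le\sqrt2\,\eta,\qquad
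\|\rho_{\sn{SF}}(t)-\rho^0_{\sn{SF}}(t)\|_1\le\eta .
\label{eqn:Stability}
\end{align}
If $|J_i|\ge J_{\min}>0$ and $\sn R$ starts in a random product state or in $\ket{0\cdots0}$, then
\begin{align}
\EE\,\eta\le\frac{4|\Omega|(1+|\Omega|t)(t+1/J_{\min})}{\sqrt M}.
\label{eqn:Rate}
\end{align}
The resulting rate $M^{-1/2}$ for $\ncl$ cannot be improved.
\end{result}

This is proved in Appendix~\ref{app:Objectivity}. To see that it implies objectivity, take a pure product state with pointer populations $\varrho_\pm=\av{\Pi_\pm}$, and let $\ket{e_i^\pm}=e^{\mp iJ_itX}\ket{\psi_i}$ be the conditional states of $\sn E_i$. The part of $\rho^0_{\sn{SF}}(t)$ that is off-diagonal in the pointer basis has trace norm $2\sqrt{\varrho_+\varrho_-}\,|\chi_{\sn R}(2t)|$. Therefore
\begin{align}
\Big\|\rho_{\sn{SF}}(t)-\sum_{s=\pm}\varrho_s\,\Pi_s\otimes\bigotimes_{i\in\sn F}\dyad{e^s_i}\Big\|_1\le\eta+|\chi_{\sn R}(2t)| .
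\label{eqn:SBS}
\end{align}
On a fragment $\sn G$, the two branches have overlap $|\chi_{\sn G}(2t)|$. For a random state its mean is at most $\exp[-\frac13\sum_{i\in\sn G}\sin^22J_it]$, by Eq.~\eqref{eqn:ChiMean}. Whenever $\sin^22J_it$ has a positive average, large fragments thus hold distinguishable records, and the state approaches a spectrum broadcast structure \cite{Horodecki15}.

Reference~\cite{Doucet26} expects a non-zero $\Omega$ to exclude objectivity for large environments at late times. Equation~\eqref{eqn:SBS} shows that this is not so if $N\to\infty$ is taken first, and it proves the suggestion of Ref.~\cite{Chisholm25} for this model. There is no conflict with the exact equivalence of Ref.~\cite{Doucet25}, since $\ncl$ remains non-zero at every finite $N$.

\section{Protocol}
\label{sec:Protocol}

\subsection{Procedure}

The quantity in Eq.~\eqref{eqn:Exact} can be measured on the $N+1$ model qubits alone. We use a known identity between commutators and local rotations \cite{Johansen07,Knap13,Mitarai19}. Each shot has three steps:
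\begin{enumerate}
\item Prepare $\rho$ and draw a fair sign $\varepsilon=\pm1$.
\item Apply $e^{i\varepsilon\pi B/4}=(\bbi+i\varepsilon B)/\sqrt2$ to Bob's fragment.
\item Evolve for a time $t$, measure $A$ with outcome $\mu=\pm1$, and record $\varepsilon\mu$.
\end{enumerate}
Given $\varepsilon$, the mean outcome is $\frac12\av{A(t)+BA(t)B}+\varepsilon\Im\av{BA(t)}$. Hence
\begin{align}
\EE[\varepsilon\mu]=\Im\av{BA(t)} .
\label{eqn:Witness}
\end{align}
By Hoeffding's inequality, $2\epsilon^{-2}\ln(2/\delta)$ independent shots determine $\nI$ to within $\epsilon$ with probability at least $1-\delta$, for any $N$. The real parts in Eq.~\eqref{eqn:Binary} are equally cheap, since $\Re\av{BA(t)}$ is the mean product of outcomes when $B$ and $A$ are measured in sequence.

\subsection{Noise}

At $t=0$, where $\ncl=0$ exactly, the two devices of Ref.~\cite{Doucet26} returned $0.888$ and $2.869$. The second value even exceeds the maximum of $1$ allowed by Result~\ref{res:Monogamy}. The witness \eqref{eqn:Witness} is protected against such false positives for a broad class of errors, without any calibration.

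\begin{result}
\label{res:Noise}
Suppose that the evolution in step 3 is any sequence of the following operations:
\begin{itemize}
\item[(a)] rotations generated by $X^{\sn S}$ or $X^{\sn S}X^{\sn E_i}$, through arbitrary angles;
\item[(b)] arbitrary channels on Alice's fragment, or on the rest of the environment;
\item[(c)] Pauli channels on any set of qubits, including $\sn S$;
\item[(d)] amplitude damping or dephasing of $\sn S$.
\end{itemize}
The sequence may be random, provided it is independent of $\varepsilon$. Then $\EE[\varepsilon\mu]=0$. This holds for every initial state, every faulty version of step 2 confined to Bob's fragment, and every faulty readout confined to Alice's.
\end{result}

Indeed, let $\mathfrak A$ be the algebra generated by $X^{\sn S}$ and all operators on Alice's fragment. It contains her readout observable, and we claim that each operation maps $\mathfrak A$ into itself in the Heisenberg picture. A rotation in (a) either belongs to $\mathfrak A$ or commutes with it. A channel in (b) acts within Alice's factor or leaves $\mathfrak A$ fixed. A channel in (c) rescales each Pauli string, and $\mathfrak A$ is spanned by Pauli strings. A channel in (d) fixes $\bbi$ and rescales $X^{\sn S}$. The evolved readout observable thus lies in $\mathfrak A$ and acts trivially on Bob's fragment, so its mean does not depend on $\varepsilon$.

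The guarantee covers Pauli errors of any strength, correlated arbitrarily in space and time, that act between the rotations (a). It does not cover a coherent $Z$ rotation of $\sn S$ or a coherent coupling between the fragments. Such errors themselves break the Darwinistic form of the Hamiltonian.

\subsection{Optimal settings}

Monogamy limits the signal of a typical pair, but it allows one chosen pair to receive all of it. By Eq.~\eqref{eqn:Exact}, $\nI\le|F|\le\max_g\|D(g)\|$. Moreover, every value $\|D(g)\|$ is attained. We prepare the qubits $i\ge3$ in $X$ eigenstates that produce $g$. The matrix $D(g)$ is a real combination of $SU(2)$ matrices, hence a multiple of one, so an eigenstate $\rho_{\sn S}$ gives $|F|=\|D(g)\|$. We then put $\sn E_1$ and $\sn E_2$ in $\ket0$, take $B=Y$, and choose $\mathbf a$ in the $yz$ plane to cancel the phase of $F$.

For equal couplings and even $N$, the state $\ket{+-+-\cdots}$ of the qubits $i\ge3$ gives $g=\Delta/2$. The signal is then independent of $N$, and we evaluate it in two cases.

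First, take $\Delta=J=1$ as in Ref.~\cite{Doucet26}, with any $\Omega\neq0$. Let $U_+,U_0,U_-$ be the blocks at $h=\frac52,\frac12,-\frac32$, and let $E_+,E_0,E_-$ be the corresponding values of $\sqrt{h^2+\omega^2}$. Then
\begin{align}
\|D(\tfrac12)\|^2=\tfrac12-\tfrac14\tr\{U_0^\dagger U_+U_0^\dagger U_-\}.
\end{align}
The trace contains only the frequencies $\pm E_+\pm E_-$ and $\pm E_+\pm E_-\pm2E_0$. None of them vanishes, because
\begin{align}
0<E_+-E_-=\frac4{E_++E_-}<1<2E_0<E_++E_- .
\end{align}
The long-time average of $\|D(\frac12)\|^2$ is therefore exactly $1/2$. However weak the field, there are times, independent of $N$, at which $\nI>0.7$.

Second, take
\begin{align}
\Delta=0,\qquad\Omega=\frac{4J}{\sqrt3},\qquad t=\frac\pi\Omega .
\label{eqn:Optimal}
\end{align}
Here $U(\pm2J)=-\bbi$ and $U(0)=-iZ$, so that $D(0)=iZ$. With $\sn S$, $\sn E_1$, and $\sn E_2$ in $\ket{000}$ and $A=B=Y$, Eq.~\eqref{eqn:Exact} gives $\Im\av{BA(t)}=1$. By Result~\ref{res:Monogamy}, this is the largest non-classicality possible for binary measurements in any model. The numerically selected setting of Ref.~\cite{Doucet26} has $\ncl=0.988$ at $Jt=3.66$, whereas Eq.~\eqref{eqn:Optimal} reaches $\ncl=1$ at $Jt\approx1.36$.

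As an illustration, suppose that noise leaves at least half of this signal. We declare a violation when the mean of $\varepsilon\mu$ over $450$ independent shots exceeds $1/4$. Hoeffding's inequality bounds the probability of a miss by $e^{-450/32}<10^{-6}$. The same bound holds for a false alarm under any process in Result~\ref{res:Noise}. Table~\ref{tab:Cost} collects the costs of the different settings.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
Setting & \quad Signal $\nI$\quad & \quad Sufficient shots\quad\\
\midrule
Random, fixed $t$ with $\sin2Jt\ne0$ & $\asymp1/N$ & $O(N^2)$\\
Random, $t\propto N$ & $\asymp1/\sqrt N$ & $O(N)$\\
Tuned, $\Delta=J=1$, any $\Omega\ne0$ & $>0.7$ & $O(1)$\\
Tuned, Eq.~\eqref{eqn:Optimal} & $1$ & $O(1)$\\
\bottomrule
\end{tabular}
\caption{Shots that suffice to detect $\Omega\ne0$ at fixed confidence, for equal couplings and ideal gates. The tuned settings take $N$ even. The circuit of Ref.~\cite{Doucet26} attenuates each signal by a further factor $4^{-N}$.}
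\label{tab:Cost}
\end{table}

\section{Concluding remarks}
\label{sec:Conclusions}

We have extended the quasiprobability test of Quantum Darwinism from two environment qubits to any number, and replaced its numerical support by proofs. Random settings detect a transverse field almost surely, but their signal fades as the environment grows. Part of this decay is forced by monogamy and occurs for any dynamics. In the present model it is accompanied by a true return of objectivity. A suitable product state avoids the decay and allows a test with a constant number of shots.

Our analysis has some limits. Bob's measurement refers to the initial time throughout, as in Ref.~\cite{Doucet26}. Result~\ref{res:Scaling} assumes equal couplings, and Eq.~\eqref{eqn:Rate} is informative only for $t\ll M^{1/4}$ at fixed parameters. In the tuned settings the qubits $i\ge3$ remain unentangled, so these settings probe the Hamiltonian rather than a device's capacity for many-body entanglement. How much signal survives on a given device is a question for experiment.

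\appendix

\section{Saturating the monogamy bound}
\label{app:Sharp}

Let all qubits start in $\ket{\mathbf 0}=\ket{0\cdots0}$, and let the $k$th observer in Bob's role hold one qubit. If $\ket{e_\mu}$ are orthonormal vectors whose span contains $\ket{\mathbf 0}$, choose a unitary evolution that maps $\ket{e_\mu}$ into the range of $A_\mu$. Then $A_\mu(t)\ket{\mathbf 0}=\ket{e_\mu}\braket{e_\mu}{\mathbf 0}$.

For $m=2^\ell$, give Alice $\ell$ qubits and let $n=m-1$. Take an $m\times m$ Hadamard matrix with entries $h_{\mu k}=\pm1$ and $h_{\mu0}=1$, and set
\begin{align}
\ket{e_\mu}=\frac1{\sqrt m}\Big(\bbi+i\sum_{k=1}^nh_{\mu k}X_k\Big)\ket{\mathbf 0}.
\end{align}
Measuring $X_k$ gives $q^k_{\mu\pm}=(1\pm ih_{\mu k})/2m$. Thus $\nI_k=1$ for every $k$, and Eq.~\eqref{eqn:Monogamy} is an equality.

For the negativity, take $m=2$ and $p=1/(2\sqrt n)$. Let $\ket{e_1}=\sqrt p\ket{\mathbf 0}+\sqrt{(1-p)/n}\sum_kX_k\ket{\mathbf 0}$, and let $\ket{e_2}$ be the normalized component of $\ket{\mathbf 0}$ orthogonal to it. If $B^k_1$ projects onto $\sqrt p\ket0-\sqrt{1-p}\ket1$, then
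\begin{align}
q^k_{11}=p^2-\frac{p(1-p)}{\sqrt n}=-\frac{1-n^{-1/2}}{4n}.
\end{align}
Hence $\sum_k2\nR_k\ge1-n^{-1/2}$, which tends to $m-1=1$.

\section{Propagator}
\label{app:Propagator}

The block $hX+\omega Z$ is a one-dimensional Dirac Hamiltonian with momentum $h$, whose propagator is well known \cite{Jacobson84}. We derive the form that we need. Let $E=\sqrt{h^2+\omega^2}$ and $\tau=\sqrt{t^2-u^2}$, and let $\mathcal J_0,\mathcal J_1$ be Bessel functions. We have
\begin{align}
U(h)=(\partial_t-ihX-i\omega Z)\frac{\sin Et}E,\qquad
\frac{\sin Et}{E}=\frac12\int_{-t}^t\mathcal J_0(\omega\tau)e^{-ihu}du,
\end{align}
where the integral is Eq.~6.677.6 of Ref.~\cite{GR}. Differentiating in $t$, and integrating the term containing $h$ by parts, gives
\begin{align}
U(h)&=\sum_{s=\pm}\Pi_se^{-isht}+\int_{-t}^tK(u)e^{-ihu}du\equiv\int d\Gamma(u)\,e^{-ihu},
\label{eqn:Dirac}\\
K(u)&=-\frac\omega2\left[iZ\mathcal J_0(\omega\tau)+(t+uX)\frac{\mathcal J_1(\omega\tau)}\tau\right].
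\end{align}
The two atoms of the measure $\Gamma$, at $u=\pm t$, make up the propagator for $\Omega=0$. We set $K=0$ outside $[-t,t]$. From $|\mathcal J_0(z)|\le1$, $|\mathcal J_1(z)/z|\le1/2$, and their values at $z=0$,
\begin{align}
\|K(u)\|\le\frac{|\omega|}2(1+|\omega|t),\qquad K(\pm t)=-\frac\omega2(iZ+\omega t\,\Pi_\pm).
\label{eqn:KBound}
\end{align}

Now let $J_1=J$ and $w(h)=\tr\{\rho_{\sn S}W(h)\}$. We insert Eq.~\eqref{eqn:Dirac} twice. Since $\Pi_+\Pi_-=0$, the terms with two atoms give a constant $w_0$, and
\begin{align}
w(h)=w_0+\int\kappa(v)e^{ihv}dv .
\label{eqn:w}
\end{align}
Here, with $s=\operatorname{sgn}v$,
\begin{align}
\kappa(v)={}&\av{\Pi_sK(st-v)}e^{iJ(2st-v)}+\av{K(v-st)^\dagger\Pi_{-s}}e^{iJ(v-2st)}\nonumber\\
&+\int\av{K(u+v)^\dagger K(u)}e^{iJ(2u+v)}du .
\end{align}
This function is bounded, vanishes for $|v|>2t$, and is continuous except possibly at $v=0,\pm2t$. Using Eq.~\eqref{eqn:KBound} and $Z\Pi_{-s}=\Pi_sZ$, its limits at the origin are
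\begin{align}
\kappa(0^\pm)=\pm\omega\sin(2Jt)\av{\Pi_\pm Z}-\frac{\omega^2t}2\av{e^{2iJtX}}+\int\av{K(u)^\dagger K(u)}e^{2iJu}du .
\end{align}
This has two consequences. First,
\begin{align}
\kappa(0^+)-\kappa(0^-)=\omega\av Z\sin2Jt .
\label{eqn:Jump}
\end{align}
Second, $K$ does not depend on $J$, and for $J=0$ we have $w\equiv1$. Then $\kappa$ vanishes almost everywhere, so $\kappa(0^+)=0$ for every $\rho_{\sn S}$. This means
\begin{align}
\int K(u)^\dagger K(u)\,du=\frac{\omega^2t}2\,\bbi .
\label{eqn:KNorm}
\end{align}

\section{Scaling of the signal}
\label{app:Scaling}

We prove Result~\ref{res:Scaling}, beginning with the negativity. If some $\Re q_{\mu\nu}<0$, then $|c_{\mu\nu}|>p_\mu r_\nu$, and so $\gamma>p_\mu r_\nu$. Equation~\eqref{eqn:Gamma} and permutation symmetry give $\EE\gamma\le1/(N-1)$. Because $\mathbf a$ and $\mathbf b$ are uniform and independent of the state, each of the events $\min p_\mu\le\delta$ and $\min r_\nu\le\delta$ has probability at most $2\delta$. Markov's inequality with $\delta=(N-1)^{-1/3}$ yields
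\begin{align}
\Pr(\nR>0)\le4\delta+\frac1{\delta^2(N-1)}=\frac5{(N-1)^{1/3}} .
\end{align}
By Eq.~\eqref{eqn:Law}, it therefore suffices to find the order of $|F|$.

The distribution $P(g)$ has mean $\bar g=\Delta/2+J\sum_{i\ge3}x_i$ and variance $\sigma^2=J^2\sum_{i\ge3}(1-x_i^2)$. The $x_i$ are independent and uniform on $[-1,1]$. Thus $\sigma^2/N\to2J^2/3$ in probability, and $\xi_N=\bar g/\sigma$ tends in law to a centered Gaussian of variance $1/2$.

We fix $\rho_{\sn S}$ and derive asymptotic formulas along an arbitrary deterministic sequence of states with $\sigma^2/N\to2J^2/3$ and $\xi_N\to\xi$. The formulas are continuous in $\xi$. By passing to subsequences, they then hold uniformly for bounded $\xi_N$, with $\xi_N$ in place of $\xi$. Consequently they hold in probability for a random setting.

\subsection{Fixed time}

Equation~\eqref{eqn:w} gives
\begin{align}
F=i\int\kappa(v)\sin(Jv)\chi(v)\,dv,\qquad \chi(v)=e^{i\Delta v/2}\prod_{j\ge3}(\cos Jv+ix_j\sin Jv).
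\end{align}
We have $|\chi(v)|\le\exp[-\sigma^2\sin^2(Jv)/2J^2]$, and $\chi(y/\sigma)\to e^{i\xi y-y^2/2}$ by the central limit theorem. Shifting $v$ by $\pi/J$ multiplies $\sin(Jv)\chi(v)$ by $\zeta=(-1)^{N-1}e^{i\pi\Delta/2J}$. We treat even and odd $N$ separately, so that $\zeta$ is constant.

Split the integral into the finitely many cells $|v-v_\ell|\le\pi/2J$, with $v_\ell=\ell\pi/J$, that meet the support of $\kappa$. Since $\sin2Jt\ne0$, the function $\kappa$ is continuous at each $v_\ell\neq0$. In each cell substitute $v=v_\ell+y/\sigma$. The integrand of $\sigma^2F$ is then bounded by $J\|\kappa\|_\infty|y|e^{-2y^2/\pi^2}$. Dominated convergence and Eq.~\eqref{eqn:Jump} give
\begin{align}
\sigma^2F\to iJ\left[\omega\av Z\sin(2Jt)\Re G(\xi)+iC_0\Im G(\xi)\right],
\label{eqn:Fixed}
\end{align}
where
\begin{align}
G(\xi)=\int_0^\infty y\,e^{i\xi y-y^2/2}dy,\qquad C_0=\kappa(0^+)+\kappa(0^-)+2\sum_{\ell\ne0}\zeta^\ell\kappa(v_\ell).
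\end{align}
Almost surely $\av Z\ne0$. Since $G(0)=1$, the limit in Eq.~\eqref{eqn:Fixed} is then a real-analytic function of $\xi$ that is non-zero at $\xi=0$. It is therefore almost surely non-zero for Gaussian $\xi$. This proves (i).

\subsection{Late times}

Let $t/N\to\theta>0$ and $\tilde E(h)=\operatorname{sgn}(h)\sqrt{h^2+\omega^2}$. For large $|h|$ we have $(hX+\omega Z)/\tilde E=X+O(1/|h|)$. Hence $U(h)=e^{-it\tilde E(h)X}+O(1/|h|)$, uniformly in $t$. In addition, $\tilde E(h+J)-\tilde E(h-J)=2J-J\omega^2/h^2+O(h^{-4})$. For every $\delta>0$ it follows that, uniformly in $|y|\ge\delta$,
\begin{align}
w(\sigma y)=\sum_{s=\pm}\varrho_se^{2isJt}e^{-is\Lambda/y^2}+o(1),\qquad\Lambda=\frac{3\omega^2\theta}{2J}.
\label{eqn:wLate}
\end{align}
For all $y$ we have $|w(\sigma y)|\le1$.

The values of $g$ lie on a lattice of spacing $2J$. Define the step function $\Phi_N(y)=\sigma P(g)/2J$ for $\sigma y\in[g-J,g+J)$. Summation by parts gives
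\begin{align}
F=\frac12\sum_hw(h)\left[P(h-J)-P(h+J)\right]=-\frac J\sigma\int w(\sigma y)\,d\Phi_N(y).
\end{align}
We use two facts about a sum $S$ of independent Bernoulli variables with mean $\bar S$ and standard deviation $d$ \cite{Pitman97}. Its distribution is unimodal, and $\max_k|d\Pr(S=k)-\phi((k-\bar S)/d)|\le C/d$, where $\phi$ is the standard normal density and $C$ is universal.

Thus $\Phi_N$ is unimodal and converges uniformly to $\phi(y-\xi)$. It is the difference of the non-decreasing functions $\Phi_N^+(y)=\sup_{y'\le y}\Phi_N(y')$ and $\Phi_N^+-\Phi_N$. Both converge uniformly to their counterparts for $\phi(y-\xi)$. The associated measures therefore converge weakly to finite measures without atoms. In particular, the region $|y|<\delta$ contributes negligibly when $N\to\infty$ and then $\delta\to0$. Using Eq.~\eqref{eqn:wLate} elsewhere, we obtain
\begin{align}
\frac{\sigma F}J=\varrho_+e^{2iJt}L'(\xi)+\varrho_-e^{-2iJt}\,\overline{L'(\xi)}+o(1),\qquad
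L(\xi)=\int e^{-i\Lambda/y^2}\phi(y-\xi)\,dy .
\end{align}
The modulus of the leading term lies between $|\varrho_+-\varrho_-||L'(\xi)|$ and $|L'(\xi)|$. The function $L$ is analytic. It is not constant, since $|L(0)|<1$ while $L(\xi)\to1$ as $\xi\to\infty$. Hence $L'(\xi)$ and $\varrho_+-\varrho_-$ are almost surely non-zero. This proves (ii).

\section{Stability of the Darwinistic statistics}
\label{app:Objectivity}

We prove Result~\ref{res:Objectivity}. By convexity we may take $\rho_{\sn{SF}}=\dyad\psi$. Let $\hat h=\Delta/2+\sum_{i\in\sn F}J_iX^{\sn E_i}$ and $\ket{d\psi(u)}=d\Gamma(u)e^{-i\hat hu}\ket\psi$. Inserting Eq.~\eqref{eqn:Dirac} and tracing over $\sn R$ gives
\begin{align}
\rho_{\sn{SF}}(t)&=\iint\chi_{\sn R}(u'-u)\dyad{d\psi(u)}{d\psi(u')},\\
q_{\mu\nu}&=\iint\chi_{\sn R}(u'-u)\bra{d\psi(u')}B^{u'}_\nu A_\mu\ket{d\psi(u)},
\end{align}
where $B^{u'}_\nu=e^{-i\hat hu'}B_\nu e^{i\hat hu'}$. Because $\hat h$ is a sum of single-qubit terms, $B^{u'}_\nu$ acts only on Bob's fragment. The products $B^{u'}_\nu A_\mu$ are therefore orthogonal projectors that sum to $\bbi$. For any vectors $\alpha,\beta$, the Cauchy-Schwarz inequality then gives
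\begin{align}
\sum_{\mu\nu}\big|\bra\beta B^{u'}_\nu A_\mu\ket\alpha\big|\le\|\alpha\|\,\|\beta\|=\big\|\dyad{\alpha}{\beta}\big\|_1 .
\end{align}

The terms with two atoms of $\Gamma$ reproduce $\rho^0_{\sn{SF}}(t)$ and $q^0$. Both distances in Eq.~\eqref{eqn:Stability} are thus at most
\begin{align}
2\sum_{s=\pm}\|\Pi_s\psi\|\int\|K(u)\psi\|\,|\chi_{\sn R}(u-st)|\,du
+\iint\|K(u)\psi\|\,\|K(u')\psi\|\,|\chi_{\sn R}(u'-u)|\,du\,du' .
\end{align}
Put $I=\int_0^{2t}|\chi_{\sn R}|\,dv$, and note that $|\chi_{\sn R}|$ is even. By Eq.~\eqref{eqn:KBound} and $\sum_s\|\Pi_s\psi\|\le\sqrt2$, the first term is at most $\sqrt2|\omega|(1+|\omega|t)I$. By $ab\le(a^2+b^2)/2$ and Eq.~\eqref{eqn:KNorm}, the second is at most $2I\int\|K(u)\psi\|^2du=\omega^2tI$. Their sum is at most $\eta$. Since $q^0$ is a probability distribution, we also have $\ncl\le\sqrt2\sum|q-q^0|\le\sqrt2\,\eta$.

For a product state, qubit $i$ contributes the factor $[1-(1-x_i^2)\sin^2J_iv]^{1/2}$ to $|\chi_{\sn G}(v)|$. We have $\EE x_i^2=1/3$ for a random state and $x_i=0$ for $\ket0$. In both cases Jensen's inequality gives
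\begin{align}
\EE|\chi_{\sn G}(v)|\le\prod_{i\in\sn G}e^{-\frac13\sin^2J_iv}.
\label{eqn:ChiMean}
\end{align}
For $\sn G=\sn R$, the inequality of arithmetic and geometric means bounds this by $M^{-1}\sum_ie^{-\frac M3\sin^2J_iv}$. The interval $[0,2t]$ is covered by at most $1+4|J_i|t/\pi$ quarter periods of $\sin J_iv$. Since $\sin z\ge2z/\pi$ on $[0,\pi/2]$, the integral of the $i$th exponential over each of them is at most
\begin{align}
\frac1{|J_i|}\int_0^\infty e^{-4Mz^2/3\pi^2}dz=\frac{\sqrt3\,\pi^{3/2}}{4|J_i|\sqrt M}<\frac{2.5}{|J_i|\sqrt M}.
\end{align}
Hence $\EE I\le4(t+1/J_{\min})/\sqrt M$, which is Eq.~\eqref{eqn:Rate}.

To see that the rate is optimal, take the situation of Result~\ref{res:Scaling}(i). Give Bob $\lfloor N/2\rfloor$ of the qubits other than $\sn E_1$, in the product state $\ket{\psi_{\sn B}}$, so that $M\sim N/2$. For each of his qubits $k$, let $B_k$ be the Pauli operator along $\hat{\mathbf x}\times\mathbf n_k$, and set $\beta_k=\Im\av{B_kA(t)}$.

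Each $\beta_k$ is given by Eq.~\eqref{eqn:Exact} with $\sn E_k$ in place of $\sn E_2$. This exchange alters $\bar g$ and $\sigma^2$ only by $O(1)$, so Eq.~\eqref{eqn:Fixed} holds with the same limit, uniformly in $k$. It follows that $\sum_k\beta_k^2\asymp N^{-2}\sum_k(n_k^\perp)^2\asymp1/N$.

The vectors $B_k\ket{\psi_{\sn B}}$ are orthonormal and orthogonal to $\ket{\psi_{\sn B}}$. Bob can therefore choose a $\pm1$-valued observable that exchanges $\ket{\psi_{\sn B}}$ with the unit vector along $\sum_k\beta_kB_k\ket{\psi_{\sn B}}$. For this observable, $\nI=(\sum_k\beta_k^2)^{1/2}\asymp M^{-1/2}$.

\end{document}
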